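\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title[Determination of continuous metrics]{Determination of Continuous Metrics from the Gross--Pitaevskii Equation}
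\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the inverse problem of finding an unknown compact Riemannian manifold from the Gross--Pitaevskii equation $(\I\p_t+\Delta_g)u+\beta|u|^2u=f$. The sources are small and supported in an arbitrary open set, and only the density $|u|^2$ at one unknown point is recorded. We prove that these data determine the manifold and its metric up to isometry, in every dimension, when the metric is merely continuous. No condition is placed on geodesics. Unique continuation, which is false at this regularity in dimensions $n\ge3$, is not used. For bounded measurable metrics we give a necessary and sufficient condition for two manifolds to have the same data.
\end{abstract}
\subjclass[2020]{Primary 35R30, 35Q55, 58J35}
\keywords{Gel'fand problem, Gross--Pitaevskii equation, rough metric, higher order linearization}
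\maketitle

\section{Introduction and main results}

Let $M$ be a compact connected smooth manifold of dimension $n$, whose boundary is smooth or empty. Let $g$ be a \emph{rough metric} on $M$, that is, a measurable metric bounded above and below by smooth Riemannian metrics. Let $m=\rho\,dV_g$ be a probability measure with $\rho,\rho^{-1}\in L^\infty(M)$. The form
\[
\q(u,v)=\int_M\langle du,dv\rangle_g\,dm,\qquad u,v\in H^1(M),
\]
defines the operator $\Delta=\rho^{-1}\operatorname{div}_g(\rho\nabla_g)$ in $L^2(m)$, with the Neumann condition on $\p M$. For constant $\rho$ it is the Laplace--Beltrami operator. We fix $\beta\in\R\setminus\{0\}$ and consider the Gross--Pitaevskii equation
\begin{equation}\label{GP}
\begin{cases}
(\I\p_t+\Delta)u+\beta|u|^2u=f&\text{in }(0,T)\times M,\\
u|_{t=0}=0.
\end{cases}
\end{equation}
Let $\Omega$ be a non-empty open subset of the interior of $M$, and let $x_0\in M$ be any point. For sources $f\in C_c^\infty((0,T)\times\Omega)$ that are small, depending on $T$, the solution is continuous, and we set
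\[
Lf=|u(\cdot,x_0)|^2 .
\]
Thus $L$ is a very small part of the source-to-solution map.

To compare two systems $(M_j,g_j,m_j,x_j)$, $j=1,2$, we assume that $\Omega$ is smoothly embedded as an open set in the interior of each $M_j$. The metrics are not assumed to agree on $\Omega$. We write $L_1=L_2$ if, for every $T>0$ and $f\in C_c^\infty((0,T)\times\Omega)$, we have $L_1(\epsilon f)=L_2(\epsilon f)$ on $[0,T]$ for all sufficiently small real $\epsilon$.

\begin{definition}
A rough metric $g$ is \emph{almost continuous} if there is a continuous Riemannian metric $g_0$ such that $g_0\le g\le1.01\,g_0$ almost everywhere.
\end{definition}

Every continuous metric is almost continuous, as is every sufficiently small $L^\infty$ perturbation of one. Our first main result is the following.

\begin{theorem}\label{th:main}
Let $g_1$ and $g_2$ be almost continuous. If $L_1=L_2$, then there is a bi-Lipschitz homeomorphism $\Phi:M_1\to M_2$ such that
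\[
\Phi^*g_2=g_1\ \text{a.e.},\qquad\Phi_*m_1=m_2,\qquad\Phi|_\Omega=\mathrm{Id},\qquad\Phi(x_1)=x_2 .
\]
\end{theorem}

The data therefore determine the topology of $M$, its boundary, the metric, the measurable weight and the position of the detector. The detector may be far from the sources.

Theorem \ref{th:main} follows from a result valid for all rough metrics. Let $X=M_1\sqcup M_2$, with the measure $m_1+m_2$ and the operator $H=-(\Delta_1\oplus\Delta_2)$. Let $\Sc\subset C(X)$ be the space of functions obtained by placing the same $f\in C_c^\infty(\Omega)$ on both components.

\begin{theorem}\label{th:algebra}
Let $g_1$ and $g_2$ be rough metrics. Then $L_1=L_2$ if and only if there is a closed subalgebra $\Ac\subset C(X)$ such that
\begin{enumerate}
\item $\Ac$ contains $1$ and $\Sc$;
\item $\Ac$ is invariant under complex conjugation and under $e^{-tH}$, $t>0$;
\item $u(x_1)=u(x_2)$ for all $u\in\Ac$.
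\end{enumerate}
\end{theorem}

In other words, the data agree exactly when the two heat flows have a common quotient that respects the sources and the detector. We show that this quotient is trivial for almost continuous metrics. We do not know whether it is trivial for every rough metric. Our proof uses data for all $T$. It also uses that the coefficients are independent of time, that $\beta$ is constant and that there is no potential.

The idea is to replace high frequency waves by low frequency waves on a uniform condensate $\alpha e^{\I\beta\alpha^2t}$. The data determine the response of this state for every value of $c=-2\beta\alpha^2$, including complex ones. The sources generate a Lie algebra of formal vector fields, which singles out a space of accessible eigenfunctions. We show that this space does not depend on $c$. The frequencies $\sqrt{\lambda(\lambda+c)}$ do depend on $c$, and so we can move $c$ to a point where three given modes are resonant. The resulting pole forces products of accessible modes to be accessible. One family of triples has no such pole, and it is handled by the Leibniz rule.

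\subsection{Earlier studies and related results}
Lassas, Oksanen, Sahoo, Salo and Tetlow \cite{LOSST} recovered smooth time-dependent potentials and coupling coefficients from measurements near the whole boundary. They treated the quadratic equation on a known manifold satisfying a condition on geodesics, and the Gross--Pitaevskii equation on a convex Euclidean domain. Partial data results were obtained in \cite{LLZ,LUY}. Jia \cite{Jia} determined smooth time-dependent metrics from the linear scattering map under a convexity condition.

For the linear equation with time-independent coefficients, finding the manifold is a form of Gel'fand's inverse problem. It is solved by the boundary control method \cite{BK} together with Tataru's unique continuation theorem \cite{Tat}. Non-smooth geometries with curvature bounds were treated by Anderson, Katsuda, Kurylev, Lassas and Taylor \cite{AKKLT}, and recently by Honda and Lu \cite{HL}, who also prove the required unique continuation for Lipschitz metrics. Disjoint sources and receivers were studied in \cite{LO} under an additional assumption on the source set.

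In dimensions $n\ge3$, unique continuation can fail for coefficients that are H\"older continuous of every order less than one \cite{Pli,Man}. There can even be compactly supported eigenfunctions \cite{Fil}, which no source outside their support excites in the linear equation. Regularity plays a similar role in the Calder\'on problem. Uniqueness for smooth metrics has been announced in \cite{OA1}, whereas there are counterexamples for H\"older metrics with partial data \cite{DKN} and for bounded measurable conductivities \cite{OA2}. To our knowledge, Theorem \ref{th:main} is the first determination of a general continuous metric in dimensions $n\ge3$ from local measurements for a linear or non-linear differential equation.

The use of non-linear interactions in inverse problems was introduced by Kurylev, Lassas and Uhlmann \cite{KLU}, and carried over to elliptic equations in \cite{FO,LLLS}. Closest to our measurement model are the results of Tzou \cite{Tzo} and of Nursultanov, Oksanen and Tzou \cite{NOT}, where non-linear waves observed at one point determine a smooth geometry; see also \cite{ST}. Non-linearities of low regularity are considered in \cite{JNS}.

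We borrow several ideas from other subjects. Attaching a Lie algebra to an input-output map comes from realization theory in control \cite{Sus,Fli}. The linearization at a condensate is due to Bogoliubov, and its three-wave resonances are those of Beliaev damping; see \cite{PS}. The link between algebras invariant under the Laplacian and equidistant partitions was developed in the smooth setting by Mendes and Radeschi \cite{MR}. Lemma \ref{lem:newman} is modelled on Newman's theorem on periodic transformations \cite{New}.

The article is organized as follows. Section \ref{s2} treats the forward problem and passes from the data to the response of a condensate. In Section \ref{s3} we construct the accessible modes. Theorem \ref{th:algebra} is proved in Section \ref{s4}, and Theorem \ref{th:main} in Section \ref{s5}.

\section{The Source-to-Solution Map}\label{s2}

We use two known facts about $H=-\Delta$ for a rough metric and a weight as above. If $\p M\ne\emptyset$, they follow from the closed case by doubling $M$.

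First, $e^{-tH}$ has a positive continuous kernel $p_t$, it fixes the constants, and
\begin{equation}\label{ultra}
\|e^{-tH}\|_{L^2\to L^\infty}\le Ct^{-n/4},\qquad0<t\le1 .
\end{equation}
This is the theory of Nash and Moser; see \cite{SC}. Second, define the intrinsic distance
\[
d(x,y)=\sup\{v(x)-v(y):v\text{ real and Lipschitz},\ |dv|_g\le1\text{ a.e.}\}.
\]
By a theorem of Norris \cite{Nor},
\begin{equation}\label{varadhan}
\lim_{t\to0}4t\log p_t(x,y)=-d(x,y)^2\quad\text{uniformly on }M\times M.
\end{equation}

Consequently $e^{-tH}$ is a strongly continuous contraction semigroup on $C(M)$, the spectrum is discrete, and the eigenspaces $E_\lambda$ lie in $C(M)$. Let $P_\lambda$ be the projection on $E_\lambda$. The eigenfunction expansion of $e^{-tH}u$ converges uniformly, so
\begin{equation}\label{synthesis}
\text{each continuous $u$ is a uniform limit of linear combinations of the $P_\lambda u$.}
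\end{equation}
The formula $(H+r)^{-1}=\int_0^1e^{-t(H+r)}dt+e^{-(H+r)}(H+r)^{-1}$ shows that the resolvent is meromorphic as an operator on $C(M)$, with principal part $P_\lambda/(r+\lambda)$ at $-\lambda$. The same consequences hold on $X$. There $E_0$ has dimension two.

\subsection{The forward problem}
Fix an integer $k>n/4$. Let $\mathcal Y$ be the Banach space of continuous functions on $(-\infty,T]\times M$ that vanish for $t\le0$ and belong to $H^k(-\infty,T;L^2(M))$. Solutions are understood in the sense of Duhamel's formula.

\begin{proposition}\label{prop:forward}
For small $f\in\mathcal Y$, problem \eqref{GP} has a unique bounded solution. It belongs to $\mathcal Y$ and depends real analytically on $f$.
\end{proposition}

\begin{proof}
The space $\mathcal Y$ is an algebra, by the estimate $\|vw\|_{H^k}\le C(\|v\|_\infty\|w\|_{H^k}+\|w\|_\infty\|v\|_{H^k})$ in the variable $t$. We claim that
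\[
\mathsf Gv(t)=-\I\int_{-\infty}^te^{-\I(t-s)H}v(s)\,ds
\]
is bounded on $\mathcal Y$. Extend $v$ to a compactly supported function of $t\in\R$ with comparable norms, and put $u=\mathsf Gv$. Then $\sup_t\|\p_t^ju\|_{L^2}\le C\|v\|_{\mathcal Y}$ for $j\le k$.

Let $u_l,v_l$, $l\ge0$, be the Littlewood--Paley pieces in $t$. A solution of $(\I\p_t-H)u=v$ that is smooth in $t$ satisfies
\begin{equation}\label{iterate}
u=(H+1)^{-k}(\I\p_t+1)^ku-\sum_{j<k}(H+1)^{-j-1}(\I\p_t+1)^jv .
\end{equation}
Since $(H+1)^{-k}$ maps $L^2$ to $C(M)$, each $u_l$ is bounded and continuous. Writing $u_l=e^{-\tau H}u_l+\int_0^\tau e^{-sH}Hu_l\,ds$, we get from \eqref{ultra} and Bernstein's inequality that
\[
\|u_l\|_\infty\le C\tau^{-n/4}2^{-kl}\|v\|_{\mathcal Y}+C\tau\big(2^l\|u_l\|_\infty+\|v\|_\infty\big).
\]
Take $\tau$ to be a small multiple of $2^{-l}$, absorb the middle term and sum over $l$. This proves the claim.

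The analytic implicit function theorem now applies to $u=\mathsf G(f-\beta|u|^2u)$. Uniqueness follows from Gronwall's inequality in $L^2$.
\end{proof}

\subsection{Linearization at a condensate}
From now on we work on $X$. Except in the converse part of Theorem \ref{th:algebra}, we assume that $L_1=L_2$. Integrals are taken over $X$ with respect to $m_1+m_2$.

Substitute $u=\alpha e^{\I\beta\alpha^2t}(1+a+\I b)$ in \eqref{GP}, and put $c=-2\beta\alpha^2$ and $w=(a,b)$. With a rescaled source $h$, the equation becomes
\begin{equation}\label{bog}
\Lc w+N(w)=h,\qquad\Lc=H+\begin{pmatrix}c&\p_t\\-\p_t&0\end{pmatrix},
\end{equation}
where
\[
N(w)=\tfrac c2(3a^2+b^2,\,2ab)+\tfrac c2(a^2+b^2)(a,b).
\]
We allow $a,b,c$ to be complex, and all dot products are bilinear. Let $N_2$ and $N_3$ be the second and third derivatives of $N$ at zero. In particular,
\begin{equation}\label{N2}
N_2(w,w')=c\,(3aa'+bb',\,ab'+ba').
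\end{equation}
The difference of the two measured densities is a multiple of
\[
\Oc(w)=(2a+a^2+b^2)(x_1)-(2a+a^2+b^2)(x_2).
\]

On functions $e^{zt}v(x)$, the operator $\Lc$ acts as $\Lc(z)=H+B(z)$, where $B(z)=\left(\begin{smallmatrix}c&z\\-z&0\end{smallmatrix}\right)$. We have
\begin{equation}\label{resolvent}
\Lc(z)^{-1}P_\nu=\frac1{z^2+\nu(\nu+c)}\begin{pmatrix}\nu&-z\\z&\nu+c\end{pmatrix}P_\nu .
\end{equation}
Substituting the matrix $B(z)$ for $r$ in $(H+r)^{-1}$, we see that $\Lc(z)^{-1}$ is a meromorphic function of $(c,z)\in\C^2$, with values in the operators on $C(X)^2$. On any bounded set it is holomorphic up to finitely many terms \eqref{resolvent}.

Let $\epsilon_j$ be finitely many commuting formal variables with $\epsilon_j^2=0$. Write $\epsilon^I=\prod_{j\in I}\epsilon_j$ and $z_I=\sum_{j\in I}z_j$. For $h=\sum\epsilon_je^{z_jt}h_j$ with $h_j\in\Sc^2$, we solve \eqref{bog} recursively in the form
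\begin{equation}\label{kernels}
w=\sum_{I\ne\emptyset}\epsilon^Ie^{z_It}w_I(c,z),
\end{equation}
with meromorphic $w_I$.

\begin{proposition}\label{prop:cond}
We have $m_1=m_2$ on $\Omega$, so that $P_0\Sc=\C1$. Moreover, the solution \eqref{kernels} satisfies $\Oc(w)=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We pass to exponential sources. The derivatives of $L_1-L_2$ at zero are real multilinear expressions built from $\mathsf G$, products and conjugation. By time invariance and causality, they vanish on finite sums of sources $\chi(t)f$, where $f\in\Sc$ and $\chi$ is smooth and zero near $-\infty$.

For $\delta>0$, consider the Fr\'echet algebra of smooth $v:(-\infty,T]\to C(X)$ with finite seminorms $\sup_te^{-\delta t}\|\p_t^jv\|_\infty$. The operator $\mathsf G$ is continuous on it by \eqref{iterate}. If $\tau>\delta$, then $e^{\tau t}f$ is the limit of its cutoffs in this space. Hence the multilinear expressions also vanish on the sources $e^{\tau t}f$ with $\tau>0$. Note that $\mathsf G(e^{\tau t}v)=e^{\tau t}(\I\tau-H)^{-1}v$.

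It follows that
\begin{equation}\label{formal}
|u(t,x_1)|^2=|u(t,x_2)|^2
\end{equation}
in the following situation: $u$ is a formal power series in real variables without constant term, its coefficients are finite sums of terms $e^{\tau t}v$ with $\tau>0$ and $v\in C(X)$, and it solves the equation in \eqref{GP} with an $\Sc$-valued source.

In the linear term of \eqref{formal}, multiply by $\tau^2$ and let $\tau\to0$. This gives $|\int f\,dm_1|=|\int f\,dm_2|$. Taking $f\ge0$ proves the first assertion.

\smallskip\textbf{Step 2.} We switch on the condensate slowly. Take $z_j>0$ and real $h_j$, and identify $\R^2$ with $\C$. Fix a real $f_0\in\Sc$ with $P_0f_0=1$. For $\eta>0$ set
\[
u=\alpha e^{\eta t}\exp\big(\I\beta\alpha^2e^{2\eta t}/(2\eta)\big)(1+w^\eta),
\]
where $\alpha$ is a formal variable, $c=-2\beta\alpha^2$, and $w^\eta=a+\I b$ solves
\begin{equation}\label{adiabatic}
(H-\I\p_t-\I\eta)w^\eta+\tfrac c2e^{2\eta t}(2a+a^2+b^2)(1+w^\eta)=\I\eta(1-f_0)+h .
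\end{equation}
Then $u$ solves the Gross--Pitaevskii equation with a source that is a scalar multiple of $\I\eta f_0-h$, and is thus $\Sc$-valued. We solve \eqref{adiabatic} as
\[
w^\eta=\sum_{l\ge0,\,I}c^l\epsilon^Ie^{(2l\eta+z_I)t}w^\eta_{l,I},
\]
inverting $H-\I((2l+1)\eta+z_I)$ at each step. By \eqref{formal}, $\Oc(w^\eta)=0$.

We claim that, for each $l$ and uniformly on $X$,
\[
\operatorname{Re}w^\eta_{l,\emptyset}=O(\eta^2),\qquad\operatorname{Im}w^\eta_{l,\emptyset}=O(\eta).
\]
For $l=0$ we have $w^\eta_{0,\emptyset}=\I\eta H^{-1}(1-f_0)+O(\eta^2)$. If the claim holds below order $l$, then the non-linear term at order $l$ has real part $O(\eta^2)$ and imaginary part $O(\eta^3)$. The claim at order $l$ follows from $(H-\I\tau)^{-1}=\I\tau^{-1}P_0+O(1)$.

Thus the terms with $I=\emptyset$ tend to zero with $\eta$. For $I\ne\emptyset$ the resolvents converge, because $z_I>0$. By induction $w^\eta_{l,I}$ converges, and the limits satisfy the recursion for the Taylor coefficients of $w_I(c,z)$ at $c=0$. Hence $\Oc(w)=0$ for small $c$ and positive $z_j$. Analytic continuation and multilinearity in the $h_j$ finish the proof.
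\end{proof}

\section{Waves on a Condensate}\label{s3}

Let $U=\{\operatorname{Re}c>0\}$. For an eigenvalue $\lambda>0$ define $\zeta_\lambda(c)=\I\sqrt{\lambda(\lambda+c)}$ on $U$. These functions have different branch points, so they are linearly independent. Let $\Gamma$ be the additive group that they generate. For $\zeta\in\Gamma$ other than $0$ and the $\pm\zeta_\lambda$, the operator $\Lc(\zeta(c))^{-1}$ is meromorphic on $U$.

Given $\phi_j\in E_{\lambda_j}$ with $\lambda_j>0$, $j=0,1,2$, we write $\zeta_j=\zeta_{\lambda_j}$ and $e_j=(\lambda_j,\zeta_j)$. In sums over $j$, the letters $k,l$ denote the other two indices. The waves produced by the interaction of these modes are
\begin{align}
w_{kl}&=-\Lc(\zeta_k+\zeta_l)^{-1}\big[N_2(e_k,e_l)\phi_k\phi_l\big],\label{w2}\\
w_{012}&=-\Lc(\zeta_0+\zeta_1+\zeta_2)^{-1}\Big[\sum_jN_2(e_j\phi_j,w_{kl})+N_3(e_0,e_1,e_2)\phi_0\phi_1\phi_2\Big].\label{w3}
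\end{align}
In this section we prove the following.

\begin{proposition}\label{prop:modes}
There are subspaces $G_\lambda\subset E_\lambda$, $\lambda>0$, independent of $c$ and invariant under complex conjugation, such that:
\begin{enumerate}
\item $P_\lambda\Sc\subset G_\lambda$;
\item $\phi(x_1)=\phi(x_2)$ for $\phi\in G_\lambda$;
\item if $\phi_0\in G_{\lambda_0}^\perp$, $\phi_1\in G_{\lambda_1}$ and $\phi_2\in G_{\lambda_2}$, then
\begin{equation}\label{identities}
\int fw_{01}=0,\qquad\int fw_{012}=0\qquad\text{for all }f\in\Sc,
\end{equation}
identically in $c$.
\end{enumerate}
Here $G_\lambda^\perp$ is the orthogonal complement in $E_\lambda$.
\end{proposition}

All series below are formal, and every coefficient is obtained in finitely many steps.

\subsection{Free waves}
Let $K$ be the field of meromorphic functions on $U$. For a finite index set $I$, let $\Tc_I$ be the space of finite sums of terms
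\[
t^ke^{(z_I+\zeta(c))t}v(c,z),\qquad k\ge0,\quad\zeta\in\Gamma .
\]
Here $v$ is a meromorphic $C(X)^2$-valued function on $U\times\C^I$. Its poles must lie in a locally finite union of hypersurfaces $\{c=c_0\}$ and $\{z_{I'}=\zeta'(c)\}$, with $\emptyset\ne I'\subset I$ and $\zeta'\in\Gamma$. We put $\Tc=\Tc_\emptyset$ and call $\zeta$ the frequency of a term. Equations are understood away from the poles.

If $I\ne\emptyset$, the equation $\Lc v=v'$ is uniquely solvable in $\Tc_I$, by \eqref{resolvent}. For $0\notin I$ and $\zeta\in\Gamma$, the residue at $z_0=\zeta(c)$ maps $\Tc_{I\cup\{0\}}$ to $\Tc_I$. Near generic values of the other variables it is an integral over a fixed small circle, so it commutes with $\Lc$ and $\p_c$. A right inverse of $\Lc$ on $\Tc$ that preserves frequencies is
\[
\Pc(t^ke^{\zeta t}v)=\Res_{z=\zeta}\frac{k!\,e^{zt}}{(z-\zeta)^{k+1}}\Lc(z)^{-1}v .
\]

Let $\Ec=\bigoplus_{\zeta\in\Gamma}\Ec_\zeta$ be the kernel of $\Lc$ in $\Tc$, split by frequency. Projecting on eigenspaces, we find that for $\zeta=\pm\zeta_\lambda$ the space $\Ec_\zeta$ consists of the waves
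\[
[\phi]_\zeta=e^{\zeta t}(\lambda,\zeta)\phi,\qquad\phi\in K\otimes E_\lambda .
\]
The space $\Ec_0$ is spanned by $(0,1)\phi$ and $(1,-ct)\phi$ with $\phi\in E_0$. All other $\Ec_\zeta$ are zero. Letting $\phi$ run through fixed bases of the eigenspaces gives a basis of $\Ec$ over $K$.

A \emph{formal series} $F(y)$ on $\Ec$ is a sequence of symmetric $K$-multilinear maps $D^kF(0)$, $k\ge0$. A \emph{vector field} is a formal series $Z$ with values in $\Ec$. It acts on series as the derivation $ZF=DF\cdot Z$. It has \emph{degree} $\zeta$ if its coefficients, evaluated on waves of given frequencies, have frequency $\zeta$ plus the sum of those frequencies. The derivation $\p_c$ acts on a series by differentiating its values on the basis vectors. The commutator $[\p_c,Z]$ is the vector field obtained by differentiating the coordinates of $Z$.

Let $W$ be the $\Tc$-valued series with $W(0)=0$ and
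\[
W(y)=y-\Pc N(W(y)).
\]
It solves \eqref{bog} with $h=0$. Every $\Tc$-valued series $v$ satisfying
\begin{equation}\label{linearized}
\Lc v+DN(W)v=0
\end{equation}
equals $ZW$ for a unique vector field $Z$, namely $Z=v+\Pc DN(W)v$. Indeed, $ZW+\Pc DN(W)ZW=Z$ for every $Z$. The operator $1+\Pc DN(W)$ is invertible on series, because $DN(W)$ has no constant term.

\subsection{The vector fields generated by the sources}
We now allow the source profiles $h_j$ to be polynomials in $t$ with coefficients in $K\otimes\Sc^2$. Equation \eqref{bog} with source $\sum\epsilon_je^{z_jt}h_j$ has a unique solution
\[
W^\epsilon=\sum_I\epsilon^IW_I,\qquad W_\emptyset=W,
\]
where $W_I$ is a $\Tc_I$-valued series. Write $\Oc(W^\epsilon)=\sum\epsilon^I\Oc_I$. By Proposition \ref{prop:cond},
\begin{equation}\label{null}
\Oc_I(0)=0\quad\text{for all }I .
\end{equation}
For profiles depending on $t$, this follows by differentiating in the $z_j$.

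Let $v_h=W_{\{0\}}$ be the response to a single profile $h=h_0$, and write $z=z_0$. Thus
\[
\Lc v_h+DN(W)v_h=e^{zt}h .
\]
The right-hand side is entire in $z$, so the residues of $v_h$ solve \eqref{linearized}. For $\zeta\in\Gamma$ we may therefore define a vector field $Z_{h,\zeta}$ of degree $\zeta$ by
\[
Z_{h,\zeta}W=\Res_{z=\zeta}v_h .
\]
Let $\g$ be the Lie algebra over $K$ generated by these fields, and let $\Dc=\{Y(0):Y\in\g\}$. Since $\g$ is graded by degree, $\Dc$ is the direct sum of the spaces $\Dc\cap\Ec_\zeta$. For $\zeta=\pm\zeta_\lambda$ put
\[
\Dc_\zeta=\{\phi\in K\otimes E_\lambda:[\phi]_\zeta\in\Dc\}.
\]

\begin{lemma}\label{lem:null}
Let $\zeta=\pm\zeta_\lambda$. Then $P_\lambda\Sc\subset\Dc_\zeta$, and $\phi(x_1)=\phi(x_2)$ for all $\phi\in\Dc_\zeta$.
\end{lemma}

\begin{proof}
For $h=(f,0)$, formula \eqref{resolvent} gives $Z_{h,\zeta}(0)=(2\zeta)^{-1}[P_\lambda f]_\zeta$. This proves the inclusion.

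Next, for $0\notin I$ and any $\zeta'\in\Gamma$ we have
\[
Z_{h_0,\zeta'}W_I=\Res_{z_0=\zeta'}W_{I\cup\{0\}}.
\]
Indeed, after multiplication by $\epsilon^I$ and summation, both sides solve the homogeneous equation linearized at $W^\epsilon|_{\epsilon_0=0}$. They agree for $I=\emptyset$, and the other terms are then uniquely determined.

By the Leibniz rule, the same formula holds with $\Oc$ in place of $W$. Hence, for any generators $Z_1,\dots,Z_k$ of $\g$, the series $Z_1\cdots Z_k\Oc_\emptyset$ is an iterated residue of $\Oc_{\{1,\dots,k\}}$. It vanishes at $y=0$ by \eqref{null}. So $(Y\Oc_\emptyset)(0)=0$ for all $Y\in\g$. If $Y(0)=[\phi]_\zeta$, this reads $2\lambda e^{\zeta t}(\phi(x_1)-\phi(x_2))=0$.
\end{proof}

\subsection{Independence of the density}

\begin{lemma}\label{lem:constant}
There are subspaces $G_\lambda\subset E_\lambda$, invariant under complex conjugation, such that $\Dc_{\pm\zeta_\lambda}=K\otimes G_\lambda$.
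\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct a derivation that preserves $\g$. Let $J(a,b)=(-b,a)$ and
\[
R=\sqrt c\,e^{-ctJ/2},\qquad\theta=R^{-1}\p_cR=\frac1{2c}-\frac t2J .
\]
The series $\hat u=R((1,0)+W)$ solves
\begin{equation}\label{lab}
-J\p_t\hat u+H\hat u+\tfrac12(\hat u\cdot\hat u)\hat u=0,
\end{equation}
an equation in which $c$ does not appear. Therefore $R^{-1}\p_c\hat u$ solves \eqref{linearized}, and there is a vector field $S$ with
\begin{equation}\label{S}
SW=\p_cW+\theta\big((1,0)+W\big).
\end{equation}
The derivation $\nabla=\p_c-S$ satisfies $\nabla\hat u=0$.

The series $Rv_h$ solves the linearization of \eqref{lab} at $\hat u$, with source $Re^{zt}h$. Applying $\nabla$ to this equation and using uniqueness, we get $\nabla(Rv_h)=Rv_{\theta h}$. Taking residues gives $\nabla Z_{h,\zeta}\hat u=Z_{\theta h,\zeta}\hat u$. Since $\nabla\hat u=0$, it follows that $[\nabla,Z_{h,\zeta}]=Z_{\theta h,\zeta}$. Hence $[\nabla,\g]\subset\g$.

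\smallskip\textbf{Step 2.} We correct $\nabla$ so that it fixes the origin. Choose $f_0\in\Sc$ with $P_0f_0=1$ and let $h=-\frac1{2c}(0,f_0)$. By \eqref{resolvent} and \eqref{S},
\[
Z_{h,0}(0)=\Big(\frac1{2c},-\frac t2\Big)=S(0).
\]
Thus $Y_0=Z_{h,0}-S$ satisfies $Y_0(0)=0$ and $[\p_c+Y_0,\g]\subset\g$.

Let $\zeta=\pm\zeta_\lambda$, $\phi\in E_\lambda$ and $\psi=[\phi]_\zeta$. Then
\[
DY_0(0)\psi=-\Res_{z=0}e^{(z+\zeta)t}\Lc(z+\zeta)^{-1}N_2\big((\lambda,\zeta)\phi,\Lc(z)^{-1}h\big)-(\p_c+\theta)\psi .
\]
Split $f_0=1+(f_0-1)$. The contribution of $1$, together with the last term, is $\phi$ times a vector function of $(t,c)$ that does not depend on $\phi$.

For the other part, $\Lc(z)^{-1}(0,f_0-1)$ is regular at $z=0$, with value $(0,H^{-1}(f_0-1))$. By \eqref{N2} and \eqref{resolvent}, its contribution contains the factor
\[
\begin{pmatrix}\lambda&-\zeta\\\zeta&\lambda+c\end{pmatrix}\begin{pmatrix}\zeta\\\lambda\end{pmatrix}=0 .
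\]
So $DY_0(0)$ acts on $\Ec_\zeta$ as a scalar in $K$.

\smallskip\textbf{Step 3.} Let $\phi\in\Dc_\zeta$, and choose $Y\in\g$ with $Y(0)=[\phi]_\zeta$. Then
\[
[\p_c+Y_0,Y](0)=[\p_c\phi]_\zeta-DY_0(0)[\phi]_\zeta\in\Dc,
\]
so $\p_c\phi\in\Dc_\zeta$. Take the reduced row echelon basis of $\Dc_\zeta$ with respect to a fixed basis of $E_\lambda$. The derivative of a basis vector lies in $\Dc_\zeta$ and has zero pivot entries, so it vanishes. Thus $\Dc_\zeta$ is spanned by vectors independent of $c$.

Finally, consider the involutions $(a,b)(t)\mapsto(a,-b)(-t)$ and $w(t,c)\mapsto\overline{w(t,\bar c)}$. They commute with $\Lc$, $N$ and $\Pc$, and permute the generators of $\g$ up to sign. Hence they preserve $\Dc$. For $\phi\in E_\lambda$ they send $[\phi]_\zeta$ to $[\phi]_{-\zeta}$ and $[\bar\phi]_{-\zeta}$, respectively. This gives the remaining assertions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:modes}}
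Only \eqref{identities} remains to be shown. Put $\psi_j=[\phi_j]_{\zeta_j}$. Let $k\in\{1,2\}$, $s=\zeta_0+\dots+\zeta_k$, $h\in\Sc^2$ and $Z=Z_{h,-s}$. Derivatives of series are evaluated at zero unless stated otherwise. We first show that
\begin{equation}\label{tangent}
D^kZ(\psi_1,\dots,\psi_k)\in\Dc\cap\Ec_{-\zeta_0}.
\end{equation}
Choose $Y_j\in\g$ of degree $\zeta_j$ with $Y_j(0)=\psi_j$, for $j=1,2$. Recall that $\Ec_{\pm\zeta}=0$ when $\zeta$ is a sum of two or three of the $\zeta_j$. In particular $Z(0)=0$. If $k=1$, then $[Y_1,Z](0)=DZ\psi_1$, as required. If $k=2$, then $DZ\psi_1$, $DZ\psi_2$ and $DY_2\psi_1$ vanish for the same reason. Hence $[Y_1,[Y_2,Z]](0)=D^2Z(\psi_1,\psi_2)$. This proves \eqref{tangent}.

Let $\sigma(w,w')=\int(ba'-ab')$. The series $v'(y)=DW(y)\psi_0$ solves \eqref{linearized}. Since $H$ and the matrix $DN(W)$ are symmetric,
\[
\p_t\sigma(v_h,v')=e^{zt}\int h\cdot v' .
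\]
By the definition of $W$, we have $D^kv'(\psi_1,\dots,\psi_k)=e^{st}w_{0\dots k}$. Therefore
\[
D^k[\sigma(v_h,v')](\psi_1,\dots,\psi_k)=\frac{e^{(z+s)t}}{z+s}\int h\cdot w_{0\dots k}.
\]
Take the residue at $z=-s$. The lower derivatives of $Z$ that occur are zero, and we obtain
\[
\int h\cdot w_{0\dots k}=\sigma\big(D^kZ(\psi_1,\dots,\psi_k),\psi_0\big).
\]
By \eqref{tangent} and Lemma \ref{lem:constant}, the right-hand side is a multiple of $\int\phi\phi_0$ with $\phi\in K\otimes G_{\lambda_0}$. It is therefore zero. \qed

\section{Determination of the Algebra}\label{s4}

Put $G_0=\C1$ and
\[
\Gc=\{u\in C(X):P_\lambda u\in G_\lambda\text{ for all }\lambda\}.
\]
By \eqref{synthesis}, $\Gc$ is the closed span of the $G_\lambda$ in $C(X)$. It contains $\Sc$, and its elements take the same value at $x_1$ and $x_2$.

We call $\chi\in\Gc$ a \emph{multiplier} if $\chi\Gc\subset\Gc$. This is equivalent to
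\begin{equation}\label{multiplier}
\int\phi_0\phi_1\chi=0\quad\text{for all }\phi_0\in G_{\lambda_0}^\perp,\ \phi_1\in G_{\lambda_1},\ \lambda_0,\lambda_1>0 .
\end{equation}
Necessity is clear. Conversely, \eqref{multiplier} gives $\chi\phi_1-P_0(\chi\phi_1)\in\Gc$. Since $\chi\phi_1$ takes the same value at $x_1$ and $x_2$, so does the locally constant function $P_0(\chi\phi_1)$. It is therefore constant, and $\chi\phi_1\in\Gc$.

\subsection{Interaction of two waves}

\begin{lemma}\label{lem:sources}
For $f\in\Sc$, the function $f$ and all the $P_\nu f$ are multipliers.
\end{lemma}

\begin{proof}
Fix $\phi_0,\phi_1$ as in \eqref{multiplier}. Put $s=\zeta_0+\zeta_1$ and
\[
F(r)=\int f\,(H+r)^{-1}(\phi_0\phi_1).
\]
The residue of $F$ at $-\nu$ is $\int\phi_0\phi_1P_\nu f$, so it suffices to show that $F\equiv0$.

The first identity in \eqref{identities} says that $F(B(s))N_2(e_0,e_1)=0$ for all but countably many $c>0$. The vector $N_2(e_0,e_1)$ is non-zero, so $F$ vanishes at an eigenvalue of $B(s)$. Suppose that $F\not\equiv0$. Then one of its countably many zeros $r$ satisfies
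\[
r^2-cr+s(c)^2=0
\]
for uncountably many $c$, and hence identically. If $\lambda_0\ne\lambda_1$ this is impossible, since $s^2$ is branched. If $\lambda_0=\lambda_1=\lambda$, then $s^2=-4\lambda(\lambda+c)$. This gives $r=-4\lambda$ and $r^2=4\lambda^2$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:choice}
For each eigenvalue $\nu>0$ there is $f\in\Sc$ with $P_0f=1$ and $P_\nu f=0$.
\end{lemma}

\begin{proof}
Otherwise the functional $f\mapsto\int f$ on $\Sc$ factors through $P_\nu f\in G_\nu$. Then there is $\phi\in G_\nu$ with $\int f\phi=\int f$ for all $f\in\Sc$. By Lemma \ref{lem:sources}, $f\phi\in\Gc$, so its integrals over $M_1$ and $M_2$ are equal. The same is true of $f$. Hence $\phi=1$ on both copies of $\Omega$. But then $\nu\int f=\q(\phi,f)=0$ for all $f\in\Sc$, which is false.
\end{proof}

\subsection{Interaction of three waves}
The next lemma is the main step.

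\begin{lemma}\label{lem:resonance}
Let $\phi_0\in G_{\lambda_0}^\perp$, $\phi_1\in G_{\lambda_1}$ and $\phi_2\in G_{\lambda_2}$, with all $\lambda_j>0$. If $\lambda_2\ne(\sqrt{\lambda_0}\pm\sqrt{\lambda_1})^2$ for both signs, then
\[
\mathcal I:=\int\phi_0\phi_1\phi_2=0 .
\]
\end{lemma}

\begin{proof}
Write $w_{kl}=(a_{kl},b_{kl})$ and $w_{012}=(a_{012},b_{012})$, and set
\[
s=\zeta_0+\zeta_1+\zeta_2,\qquad\Pi=\lambda_0\lambda_1\lambda_2,\qquad\gamma=3\Pi+\sum_j\lambda_j\zeta_k\zeta_l .
\]
The expressions \eqref{w2}--\eqref{w3} and the identities \eqref{identities} continue meromorphically to the Riemann surface of $(\zeta_0,\zeta_1,\zeta_2)$ over the $c$-plane. On this surface, the signs of the $\zeta_j$ belonging to different eigenvalues can be changed independently. Equal eigenvalues have equal $\zeta_j$.

\smallskip\textbf{Step 1.} We compute $\int b_{012}$. The mass $\int(2a+a^2+b^2)$ of the formal solution $W$ is independent of $t$. Its coefficient at the non-zero frequency $s$ therefore vanishes:
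\[
\int a_{012}=-\sum_j\int\phi_j(\lambda_ja_{kl}+\zeta_jb_{kl}).
\]
The first component of $N_3(e_0,e_1,e_2)$ is $c\gamma$. Applying $\Lc(s)$ to \eqref{w3} and integrating the first component gives
\[
c\int a_{012}+s\int b_{012}+c\sum_j\int\phi_j(3\lambda_ja_{kl}+\zeta_jb_{kl})+c\gamma\mathcal I=0 .
\]
Since $e_j\cdot N_2(e_k,e_l)=c\gamma$, formulas \eqref{resolvent} and \eqref{w2} give
\[
\int\phi_ja_{kl}=c\,\mathcal I\,\frac{\gamma/s-\lambda_k\zeta_l-\lambda_l\zeta_k}{2\zeta_j-s}.
\]
Combining these three identities, we find
\begin{equation}\label{mean}
\int b_{012}=-c\,\mathcal I\,\frac\Theta s,\qquad\Theta=\gamma+2c\sum_j\lambda_j\frac{\gamma/s-\lambda_k\zeta_l-\lambda_l\zeta_k}{2\zeta_j-s}.
\end{equation}

\smallskip\textbf{Step 2.} Consider a point of the surface where $s=0$, lying over $c=c_*$. At this point the denominators $s^2+\nu(\nu+c)$ vanish only for $\nu=0$ and $\nu=-c_*$. By Lemma \ref{lem:choice}, choose $f\in\Sc$ with $P_0f=1$, and with $P_{-c_*}f=0$ if $-c_*$ is a positive eigenvalue. Then the functional $v\mapsto\int(1-f)\Lc(s)^{-1}v$ on $C(X)^2$ stays bounded near the point.

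By \eqref{identities}, $\int b_{012}=\int(1-f)b_{012}$. Both $N_2$ and $N_3$ contain the factor $c$. So \eqref{w3} and \eqref{mean} imply, near the point,
\begin{equation}\label{bound}
|\mathcal I|\,|\Theta/s|\le C\Big(1+\sum_j\|w_{kl}\|_\infty\Big).
\end{equation}
It remains to find a zero of $s$ at which $\Theta/s$ has a pole of higher order than the right-hand side.

\smallskip\textbf{Step 3.} Suppose that all $\lambda_j$ equal $\lambda$. Take $c_*=-\lambda$, where $\zeta=\zeta_\lambda$ is a local parameter, $s=3\zeta$ and $\gamma\to3\lambda^3$. Then $\Theta\sim-2c\lambda\gamma\zeta^{-2}$, so $\Theta/s$ has a pole of order three.

The denominators in $w_{kl}$ are $4\zeta^2+\nu(\nu+c)$. They equal $4\zeta^2$ for $\nu=0$ and $3\zeta^2$ for $\nu=\lambda$, and are otherwise non-zero at $c_*$. Hence $w_{kl}=O(|\zeta|^{-2})$, and \eqref{bound} gives $\mathcal I=0$.

\smallskip\textbf{Step 4.} Suppose now that the $\lambda_j$ are not all equal. We find a point where
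\begin{equation}\label{goodpoint}
s=0,\qquad\zeta_0\zeta_1\zeta_2\ne0,\qquad\gamma\ne0 .
\end{equation}
Introduce the symmetric form $\langle p,q\rangle=\sum_jp_j(q_k+q_l-q_j)$ and the vectors $\boldsymbol\lambda=(\lambda_j)_j$ and $\boldsymbol\omega=(\lambda_j^2+c\lambda_j)_j$. The hypothesis of the lemma means that $\langle\boldsymbol\lambda,\boldsymbol\lambda\rangle\ne0$. The polynomial
\[
D_{\boldsymbol\lambda}(c)=\langle\boldsymbol\omega,\boldsymbol\omega\rangle=-\prod_{\pm,\pm}(\zeta_0\pm\zeta_1\pm\zeta_2)
\]
has the form $d_2c^2+d_1c+d_0$, where $d_2=\langle\boldsymbol\lambda,\boldsymbol\lambda\rangle$. Expanding gives
\[
d_1^2-4d_0d_2=16\,\Pi\sum_j\lambda_j(\lambda_j-\lambda_k)(\lambda_j-\lambda_l).
\]
By Schur's inequality this is positive for every triple of positive numbers that are not all equal. For every such triple, the roots of $D_{\boldsymbol\lambda}$ are therefore simple, also when $d_2=0$. We distinguish three cases.

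(a) The triple is $(\mu,\lambda,\lambda)$ in some order. Then $\mu\ne\lambda$ and $\mu\ne4\lambda$. Let $c_*$ solve $\mu(\mu+c)=4\lambda(\lambda+c)$, and choose the sheet where $\zeta_\mu=-2\zeta_\lambda$ at $c_*$. We have $(\mu-4\lambda)(\lambda+c_*)=\mu(\lambda-\mu)\ne0$. Hence $\zeta_\lambda\ne0$ and
\[
\gamma=3\mu\lambda^2+(\mu-4\lambda)\zeta_\lambda^2=\lambda\mu(2\lambda+\mu)\ne0 .
\]

(b) The eigenvalues are distinct, and $\lambda_j=\lambda_k+\lambda_l$ for some $j$. Take $c_*=0$ and $(\zeta_j,\zeta_k,\zeta_l)=\I(-\lambda_j,\lambda_k,\lambda_l)$. Then $\gamma=4\Pi$.

(c) The eigenvalues are distinct, and none is the sum of the other two. Over each of the two roots of $D_{\boldsymbol\lambda}$ there is a point where $s=0$. If $\zeta_j=0$ there, then $c=-\lambda_j$ and $\zeta_k^2=\zeta_l^2$. This gives the excluded relation $\lambda_j=\lambda_k+\lambda_l$. Moreover, $s=0$ implies $2\zeta_k\zeta_l=\zeta_j^2-\zeta_k^2-\zeta_l^2$, and so
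\[
\gamma=3\Pi+\tfrac12\langle\boldsymbol\lambda,\boldsymbol\omega\rangle .
\]
The right-hand side is a non-constant affine function of $c$. It cannot vanish at both roots.

\smallskip\textbf{Step 5.} At a point satisfying \eqref{goodpoint}, $c$ is a local parameter. The zero of $s$ is simple, because $s$ is a factor of $D_{\boldsymbol\lambda}$.

The denominators $(\zeta_k+\zeta_l)^2+\nu(\nu+c)$ in $w_{kl}$ have at most simple zeros there. Indeed, for $\nu=0$ the value is $\zeta_j^2\ne0$, and for $\nu=\lambda_k=\lambda_l$ it is $3\zeta_k^2\ne0$. In all other cases the denominator is a factor of $D_{(\nu,\lambda_k,\lambda_l)}$, with holomorphic cofactor. Consequently
\[
\|w_{kl}\|_\infty\le C|c|/|c-c_*| .
\]

Since $\p_c\zeta_j=-\lambda_j/(2\zeta_j)$, formula \eqref{mean} gives
\[
\Theta=\gamma-2c\gamma\,\frac{\p_cs}s+O(|c|)=\gamma-\frac{2c\gamma}{c-c_*}+O(|c|).
\]
If $c_*\ne0$, then $\Theta/s$ has a double pole, while the $w_{kl}$ have at most simple poles. If $c_*=0$, then $\Theta\to-\gamma$, so $\Theta/s$ has a simple pole, while the $w_{kl}$ are bounded. In both cases \eqref{bound} forces $\mathcal I=0$.
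\end{proof}

\subsection{Proof of Theorem \ref{th:algebra}}
Let $\Ac$ be the closed span in $C(X)$ of the eigenfunctions that are multipliers. It is invariant under conjugation and under $e^{-tH}$, and it lies in $\Gc$. It contains $1$, and it contains $\Sc$ by Lemma \ref{lem:sources} and \eqref{synthesis}. We must show that it is an algebra.

Let $\chi_1\in G_{\nu_1}$ and $\chi_2\in G_{\nu_2}$ be multipliers. Then $\chi=\chi_1\chi_2$ is a multiplier. By \eqref{synthesis}, it suffices to prove that each $P_\nu\chi$ is one. Fix $\phi_0,\phi_1$ as in \eqref{multiplier}, and put
\[
\mathcal I_\nu=\int\phi_0\phi_1P_\nu\chi .
\]
We have $\mathcal I_0=0$, since $P_0\chi$ is constant. By Lemma \ref{lem:resonance}, $\mathcal I_\nu=0$ except possibly for the two distinct values $\nu=(\sqrt{\lambda_0}\pm\sqrt{\lambda_1})^2$. Furthermore,
\[
\sum_\nu\mathcal I_\nu=\int\phi_0\phi_1\chi=0,\qquad\sum_\nu\nu\,\mathcal I_\nu=\q(\phi_0\phi_1,\chi_1\chi_2).
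\]
So all $\mathcal I_\nu$ vanish once we show that the last expression is zero.

For $u_1,\dots,u_4\in H^1\cap L^\infty$, the Leibniz rule gives
\[
\q(u_1u_2,u_3u_4)+\q(u_1u_3,u_2u_4)+\q(u_1u_4,u_2u_3)=\sum_j\q\Big(u_j,\prod_{k\ne j}u_k\Big).
\]
Take $(u_1,u_2,u_3,u_4)=(\phi_0,\phi_1,\chi_1,\chi_2)$. The right-hand side is $(\lambda_0+\lambda_1+\nu_1+\nu_2)\int\phi_0\phi_1\chi=0$. Also
\[
\q(\phi_0\chi_1,\phi_1\chi_2)=\sum_\nu\nu\int\phi_0\,\chi_1P_\nu(\phi_1\chi_2)=0,
\]
because $\chi_1P_\nu(\phi_1\chi_2)\in\Gc$. The third term on the left vanishes in the same way. Hence $\q(\phi_0\phi_1,\chi_1\chi_2)=0$, and $\Ac$ is an algebra.

Conversely, suppose that $\Ac$ is given. Let $u$ be the solution on $X$ for a small source. Replace $\beta|u|^2u$ by a globally Lipschitz function $F(u)$ that agrees with it on the range of $u$. By the Weierstrass theorem $F$ maps $\Ac$ to itself, and hence it preserves the $L^2$-closure of $\Ac$. This closure is invariant under the heat semigroup, and therefore under $e^{-\I tH}$. Picard iteration in $L^2$ shows that it contains $u(t)$. By \eqref{ultra}, $e^{-\tau H}u(t)\in\Ac$ for $\tau>0$. Letting $\tau\to0$ gives $u(t)\in\Ac$. Thus $u(t,x_1)=u(t,x_2)$, and $L_1=L_2$. \qed

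\section{Determination of the Manifold}\label{s5}

\subsection{Equidistant partitions}
A partition of $M$ into compact sets, called fibres, is \emph{equidistant} if for each fibre $F$ the function $d(\cdot,F)$ is constant on every fibre. We write $F_x$ for the fibre through $x$.

\begin{lemma}\label{lem:newman}
Let $g$ be almost continuous. If an equidistant partition of $M$ satisfies $F_x=\{x\}$ on a non-empty open set, then $F_x=\{x\}$ for all $x\in M$.
\end{lemma}

\begin{proof}
Let $\Xi=\{x:F_x=\{x\}\}$. If $p\in\Xi$ and $x'\in F_x$, then $d(x',p)=d(x,p)$. In particular $d(x,x')\le2d(x,\Xi)$, so $\Xi$ is closed.

Every interior point of $M$ is the centre of a coordinate ball $B(0,R)$ on which
\[
|x-y|\le d(x,y)\le\kappa|x-y|,\qquad\kappa^2=1.015 .
\]
We claim that, for $|q|<R/10$ and $0<r\le R/4$,
\begin{equation}\label{grow}
\overline B(q,r)\subset\Xi\quad\Longrightarrow\quad\overline B(q,1.1r)\subset\Xi .
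\end{equation}
Iterating \eqref{grow} shows that the interior of $\Xi$ is relatively closed in the interior of $M$. The lemma then follows by connectedness.

To prove \eqref{grow}, we first show that nearby fibres are small. Let $x\in\overline B(q,2r)$ and $x'\in F_x$. Then $d(x',q)\le2\kappa r$, so $x'$ lies in the chart. For $p\in\overline B(q,r)$, the equality $d(x',p)=d(x,p)$ gives
\[
\big||x'-p|^2-|x-p|^2\big|\le9(\kappa^2-1)r^2 .
\]
Take $p=q\pm re$, with $e$ a unit vector parallel to $x-x'$, and subtract. This gives $4r|x-x'|\le18(\kappa^2-1)r^2$. Hence the Euclidean diameter $\delta(x)$ of $F_x$ satisfies
\begin{equation}\label{small}
\delta(x)\le9(\kappa^2-1)r=0.135\,r,\qquad x\in\overline B(q,2r).
\end{equation}

Next we show that a non-trivial fibre has a much larger one nearby. Let $x\in\overline B(q,2r)$ and $\delta=\delta(x)>0$. Choose $p,p'\in F_x$ with $p-p'=\delta e$ and $|e|=1$. Put $y=p+2\delta e$, so that $|y-x|\le3\delta$. We assert that
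\begin{equation}\label{double}
\delta(y)>2\delta\quad\text{if }y\in\overline B(q,2r).
\end{equation}
Otherwise every $y'=p+\delta v\in F_y$ satisfies $|v-2e|\le2$. Then $e\cdot v\ge|v|^2/4$ and $|v|\le4$, so $|v+e|^2\ge\frac{25}{16}|v|^2$. As $\kappa<5/4$, we get $d(y',p')>d(y',p)$ for all $y'\in F_y$. By compactness, this contradicts $d(p',F_y)=d(p,F_y)$.

Suppose now that $y_0\in\overline B(q,1.1r)$ has $\delta(y_0)>0$. Repeat the construction to obtain $y_1,y_2,\dots$. If $y_0,\dots,y_k$ lie in $\overline B(q,2r)$, then \eqref{double} and \eqref{small} give
\[
|y_{k+1}-y_0|\le3\sum_{j\le k}\delta(y_j)\le6\,\delta(y_k)\le0.81\,r .
\]
So the sequence never leaves $\overline B(q,2r)$. Its diameters at least double at each step, which contradicts \eqref{small}. This proves \eqref{grow}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\Ac$ be given by Theorem \ref{th:algebra}. Partition $X$ into fibres by identifying the points that $\Ac$ does not separate. Put $d=\infty$ between $M_1$ and $M_2$.

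We first show that this partition is equidistant. Let $F$ be a fibre and $\delta>0$. By compactness, there are real $u_1,\dots,u_k\in\Ac$ that vanish on $F$ and satisfy $\sum u_j^2\ge1$ outside the $\delta$-neighbourhood of $F$. The function $\varphi=(1-\sum u_j^2)_+$ belongs to $\Ac$, so $e^{-tH}\varphi$ is constant on fibres. By \eqref{varadhan},
\[
-\lim_{t\to0}4t\log(e^{-tH}\varphi)(x)=d(x,\{\varphi>0\})^2 .
\]
Letting $\delta\to0$, we conclude that $d(\cdot,F)$ is constant on fibres.

The points $x_1$ and $x_2$ lie in one fibre. Hence $d(x_1,F)=d(x_2,F)$ for every $F$, and every fibre meets both $M_1$ and $M_2$.

The restriction of the partition to $M_j$ is equidistant. Since $\Sc\subset\Ac$, its fibres through $\Omega$ are single points. By Lemma \ref{lem:newman}, every fibre meets $M_j$ exactly once. The fibres are thus the pairs $\{x,\Phi(x)\}$ for a bijection $\Phi:M_1\to M_2$. Equidistance says that $\Phi$ preserves $d$, so $\Phi$ is bi-Lipschitz. We have $\Phi(x_1)=x_2$. Also $f(\Phi(x))=f(x)$ for $f\in\Sc$, so $\Phi$ is the identity on $\Omega$.

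By the Stone--Weierstrass theorem, $\Ac=\{(v\circ\Phi,v):v\in C(M_2)\}$. Its invariance gives
\[
e^{t\Delta_1}(v\circ\Phi)=(e^{t\Delta_2}v)\circ\Phi .
\]
Letting $t\to\infty$ yields $\Phi_*m_1=m_2$. Composition with $\Phi$ is therefore unitary and preserves the form $\q$. For real Lipschitz $v$ and $w$ we have
\[
\int w\,|dv|_g^2\,dm=\q(v,vw)-\tfrac12\q(v^2,w).
\]
Hence $|d(v\circ\Phi)|_{g_1}=|dv|_{g_2}\circ\Phi$ almost everywhere, for every real $v\in C^\infty(M_2)$. Applying this to local coordinate functions and their pairwise sums gives $\Phi^*g_2=g_1$ almost everywhere. \qed

\end{document}
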